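\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A tight upper bound for the Erd\H{o}s-Szekeres problem for lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $ES_L(n)$ be the least $N$ such that among any $N$ lines in general position in the plane, some $n$ form an arrangement with an $n$-sided cell. In 2015, B\'ar\'any, Rold\'an-Pensado and T\'oth showed that the order of $ES_L(n)$ lies between $4^n/n$ and $4^n/\sqrt n$. We close this gap by proving that
$$ES_L(n)\le 115\binom{n-2}{\lfloor n/2\rfloor-1}^2+2,$$
so that $ES_L(n)=\Theta(4^n/n)$. More generally, we show that the number of pairwise non-parallel lines needed to force either such a cell or $\ell$ concurrent lines is $\Theta(\ell\,4^n/n)$, uniformly in $\ell$ and $n$. Both results also hold for pseudolines.
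\end{abstract}

\section{Introduction}

In 1935, Erd\H{o}s and Szekeres \cite{ES35} proved that there is a least number $ES(n)$ such that any $ES(n)$ points in general position in the plane include the vertices of a convex $n$-gon. Their construction \cite{ES61} and the upper bound of Suk \cite{S} show that $ES(n)=2^{n+o(n)}$.

The same question can be asked for lines. We say that $n$ lines are in \emph{convex position} if some cell of their arrangement, bounded or not, has a side on each of them. Let $ES_L(n)$ be the least $N$ such that any $N$ lines, no two parallel and no three concurrent, include $n$ in convex position. Its existence follows from a 1994 result of Harborth and M\"oller \cite{HM}. In the affine plane this problem is not dual to the one for points, and it has a different answer. In 2015, B\'ar\'any, Rold\'an-Pensado and T\'oth \cite[Theorem 1.1]{BRT} proved that
\begin{equation}\label{eqBRT}
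2\binom{n-4}{\lceil n/2\rceil-1}^2\le ES_L(n)\le\binom{2n-4}{n-2}.
\end{equation}
The left-hand side has order $4^n/n$. The right-hand side has order $4^n/\sqrt n$, and is just one less than the bound given by the cups-caps theorem of \cite{ES35}. Progress on $ES(n)$ does not carry over: duality yields $ES_L(n)\le ES(2n)$, but $ES(2n)>4^{n-1}$.

In 2024, Furukawa \cite{F} introduced the least number $ES_L(\ell,n)$ such that any family of that many pairwise non-parallel lines contains $\ell$ concurrent lines or $n$ lines in convex position. Thus $ES_L(3,n)=ES_L(n)$. He extended the construction of \cite{BRT} and applied a cups-caps theorem of Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{CFHMSV} to obtain
\begin{equation}\label{eqF}
c\,\ell\,\frac{4^n}{n}\le ES_L(\ell,n)\le C(\ell+n)\frac{4^n}{\sqrt n}
\end{equation}
with absolute constants $c,C>0$. To our knowledge, \eqref{eqBRT} and \eqref{eqF} are the best bounds so far.

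We show that in both cases the lower bound has the correct order of magnitude.

\begin{theorem}\label{main}
For every $n\ge3$,
$$ES_L(n)\le 115\binom{n-2}{\lfloor n/2\rfloor-1}^2+2.$$
Consequently, $ES_L(n)=\Theta(4^n/n)$.
\end{theorem}

\begin{theorem}\label{main2}
For all $\ell,n\ge3$,
$$ES_L(\ell,n)\le 345(\ell-2)\binom{n-2}{\lfloor n/2\rfloor-1}^2+2.$$
Consequently, $ES_L(\ell,n)=\Theta(\ell\,4^n/n)$, where the implied constants are absolute.
\end{theorem}

The upper bounds are proved for pseudolines, and the cell that we find is always unbounded.

Our argument has parallels with the work of Mojarrad and Vlachos \cite{MV} on $ES(n)$. They gain a constant factor over the cups-caps bound by looking for a \emph{convexifying point}, that is, roughly, a common endpoint of several long cups and caps, which forces a polygon that need not itself be a cup or a cap. They find it by repeatedly partitioning the set into \emph{upper} and \emph{lower} points. Here the convexifying object is a crossing of two lines, and the counterpart of the partition is a binary word, read inwards from both ends of a line. These words are a two-sided variant of the down-set and lattice path encodings of Moshkovitz and Shapira \cite{MS} and Norin and Yuditsky \cite{NY}; see also \cite{BB,CFHMSV}. Slope-dependent lengths of cups and caps, and the joining of chains from the two halves of a configuration, also appear in the recent proof by Hu, Shao and Shen \cite{HSS} that $ES(n)\le 2^{n+O(n^{1/3})}$. Finally, we let one line of the family act as a vertical line, in the spirit of the projective transformation of T\'oth and Valtr \cite{TV}.

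Section 2 introduces the words. As a first application, it gives a cups-caps theorem with concurrent lines that is sharp up to a constant factor. In Section 3 we define the \emph{deficiency function}. We show that it controls the lengths of the cups and caps at a crossing (Lemma \ref{diam}), and that few lines can be controlled in this way (Theorem \ref{count}). Section 4 combines these two facts by an averaging argument and proves Theorems \ref{main} and \ref{main2}.

\section{Preliminary results}

We identify a function with its graph. After a rotation, any finite set of pairwise non-parallel lines is a family in the following sense.

\begin{definition}[Family of pseudolines]
A \emph{family} is a finite set of continuous functions $\mathbb R\to\mathbb R$ such that, for any two members $f\ne g$, the difference $f-g$ vanishes at exactly one number $x_{fg}$ and changes sign there. We write $f\prec g$ if $f>g$ to the left of $x_{fg}$ and $f<g$ to the right of it. For subfamilies, $A\prec B$ means that $a\prec b$ for all $a\in A$ and $b\in B$.

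A \emph{cell} of a family is a connected component of the complement of its union. A family is in \emph{convex position} if the boundary of one of its cells contains an arc of every member. It is \emph{$n$-free} if no $n$ of its members are in convex position.
\end{definition}

The relation $\prec$ is a linear order, and for lines it is the order of the slopes. Convex position passes to subfamilies, so a subfamily in convex position of an $n$-free family has at most $n-1$ members.

\begin{definition}[Cups and caps]
Let $k\ge0$. A sequence $f_0,f_1,\dots,f_k$ of members with
$$x_{f_0f_1}<x_{f_1f_2}<\dots<x_{f_{k-1}f_k}$$
is a \emph{cup} if $f_0\prec f_1\prec\dots\prec f_k$, and a \emph{cap} if $f_0\succ f_1\succ\dots\succ f_k$. It \emph{starts} with $f_0$ and \emph{ends} with $f_k$. The $k$ displayed numbers are its \emph{breakpoints}, and $k$ is its \emph{length}.
\end{definition}

\begin{lemma}\label{env}
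Let $f_0,\dots,f_k$ be a cup with breakpoints $x_1<\dots<x_k$, and put $x_0=-\infty$, $x_{k+1}=\infty$. Then $\max_j f_j=f_i$ on $(x_i,x_{i+1})$. The same holds for a cap, with the minimum in place of the maximum. In particular, cups and caps are in convex position.
\end{lemma}
\begin{proof}
For a cup, we have $f_i>f_{i-1}>\dots>f_0$ to the right of $x_i$, and $f_i>f_{i+1}>\dots>f_k$ to the left of $x_{i+1}$. Hence every member contributes an arc to the boundary of the cell above all of them. For a cap, the inequalities are reversed.
\end{proof}

\begin{definition}[Left and right ranks]\label{ranks}
Let $S$ be a family, $f\in S$ and $x\in\mathbb R$.
\begin{itemize}
\item[1.] $u^-(f,x)$ is the largest length of a cup in $S$ that ends with $f$ and has all its breakpoints smaller than $x$.
\item[2.] $u^+(f,x)$ is the largest length of a cup in $S$ that starts with $f$ and has all its breakpoints greater than $x$.
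\end{itemize}
The numbers $d^-(f,x)$ and $d^+(f,x)$ are defined in the same way with caps. The pairs
$$r^-(f,x)=\big(u^-(f,x),d^-(f,x)\big),\qquad r^+(f,x)=\big(u^+(f,x),d^+(f,x)\big)$$
are the \emph{left rank} and the \emph{right rank} of $f$ at $x$.
\end{definition}

As functions of $x$, both $u^-$ and $d^-$ are nondecreasing, left-continuous step functions that vanish near $-\infty$. Both $u^+$ and $d^+$ are nonincreasing, right-continuous step functions that vanish near $+\infty$. The reflection $x\mapsto-x$ takes cups to cups and caps to caps, listed backwards, and so it exchanges left and right ranks.

\begin{definition}[Cut]
A \emph{cut} of a family $S$ is a function $c:S\to\mathbb R$ such that, for all distinct $f,g\in S$, the numbers $x_{fg}-c(f)$ and $x_{fg}-c(g)$ are both negative, both zero or both positive. Its \emph{multiplicity} is the largest number of members of $S$ through a point of the form $\big(c(f),f(c(f))\big)$.
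\end{definition}

Every constant function is a cut. The next lemma says that an additional pseudoline can replace a vertical line for this purpose.

\begin{lemma}\label{cut}
Let $S\cup\{h\}$ be a family with no $\ell$ concurrent members, where $S\prec\{h\}$ or $\{h\}\prec S$. Then $c(f)=x_{fh}$ is a cut of $S$ of multiplicity at most $\ell-2$.
\end{lemma}
\begin{proof}
Suppose that $S\prec\{h\}$. For every $f\in S$, the sign of $x-c(f)$ is the sign of $h(x)-f(x)$. At $x=x_{fg}$ we have $f(x)=g(x)$, so this sign is the same for $f$ and for $g$. If $\{h\}\prec S$, use $f(x)-h(x)$ instead. The points $\big(c(f),f(c(f))\big)$ lie on $h$, which gives the bound on the multiplicity.
\end{proof}

A \emph{word} is a finite sequence of zeros and ones. Its \emph{content} is the pair $(i,j)$, where $i$ is the number of its zeros and $j$ is the number of its ones.

\begin{definition}[Words and forks]\label{words}
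Fix a family $S$, a cut $c$ of $S$ and a member $f\in S$.
\begin{itemize}
\item[1.] A \emph{left word} of $f$ is a word of content $r^-(f,c(f))$ which has a prefix of content $r^-(f,x)$ for every $x\le c(f)$.
\item[2.] A \emph{right word} of $f$ is a word of content $r^+(f,c(f))$ which has a suffix of content $r^+(f,x)$ for every $x\ge c(f)$.
\item[3.] A word \emph{fits} $f$ if it begins with a left word of $f$ and ends with a right word of $f$.
\item[4.] A \emph{fork} of $f$ is a number $x<c(f)$ at which both $u^-(f,\cdot)$ and $d^-(f,\cdot)$ jump, or a number $x>c(f)$ at which both $u^+(f,\cdot)$ and $d^+(f,\cdot)$ jump.
\end{itemize}
We denote the numbers of forks of the two kinds by $k^-(f)$ and $k^+(f)$, and their sum by $k(f)$.
\end{definition}

To compare this with \cite{MV}, map the point $(p,q)$ to the line $y=px-q$. The slope of the segment between two points becomes the abscissa of the crossing of their lines. So cups, caps and collinear sets of points correspond to cups, caps and concurrent sets of lines. For points in general position and a cut to the right of all crossings, the upper points of \cite{MV} are exactly those whose left word begins with a one.

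\begin{lemma}\label{many}
Every $f\in S$ has at least $2^{k^-(f)}$ left words and at least $2^{k^+(f)}$ right words. If no three members of $S$ are concurrent, then $k(f)=0$.
\end{lemma}
\begin{proof}
A left word is obtained by concatenating one block for each jump of $r^-(f,\cdot)$ to the left of $c(f)$. The block is an arbitrary word whose content is the size of the jump. At a fork the block contains both letters, so it can be chosen in at least two ways.

If $u^-(f,\cdot)$ jumps at $x$, then $x$ is the last breakpoint of a cup ending with $f$, so $x=x_{gf}$ for some $g\prec f$. Likewise, a jump of $d^-(f,\cdot)$ at $x$ gives $x=x_{fg'}$ for some $g'\succ f$. Thus a fork requires three concurrent members. The statements about the right side follow by reflection.
\end{proof}

\begin{lemma}\label{sep}
Suppose that a word $w$ fits two distinct members $f,g\in S$. Then either $x_{fg}=c(f)=c(g)$, or $x_{fg}$ is a fork of at least one of $f$ and $g$.
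\end{lemma}
\begin{proof}
Put $x=x_{fg}$ and assume that the first alternative fails. Since $c$ is a cut, $x$ is either smaller than both $c(f)$ and $c(g)$, or greater than both. Reflecting the plane and reversing $w$ if necessary, we may assume the former. We may also assume that $f\prec g$. Choose $x'$ with $x<x'<\min\{c(f),c(g)\}$ such that no crossing has its abscissa in $(x,x']$.

Let $p=u^-(f,x)+1$ and $q=d^-(g,x)+1$. We can append $g$ to a cup that realizes $u^-(f,x)$, and we can append $f$ to a cap that realizes $d^-(g,x)$. Therefore
$$u^-(g,x')\ge p,\qquad d^-(f,x')\ge q.$$
In particular, $w$ has a $p$-th zero and a $q$-th one.

\medskip
\noindent\textbf{Case a:} \emph{The $p$-th zero comes before the $q$-th one.}
The prefix of content $r^-(f,x)$ has $p-1$ zeros, so it contains neither of these two letters. The prefix of content $r^-(f,x')$ has at least $q$ ones, so it contains both. Hence $x$ is a fork of $f$.

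\medskip
\noindent\textbf{Case b:} \emph{The $q$-th one comes before the $p$-th zero.}
The prefix of content $r^-(g,x)$ has $q-1$ ones, so it contains neither letter. The prefix of content $r^-(g,x')$ has at least $p$ zeros, so it contains both. Hence $x$ is a fork of $g$.
\end{proof}

A member with many forks may share a word with many other members, but by Lemma \ref{many} it also has exponentially many words. The following weighted count balances the two effects.

\begin{lemma}\label{weight}
Let $S$ be a family with no $\ell$ concurrent members, and let $c$ be a cut of multiplicity at most $e$. For every word $w$,
$$\sum_{f\in S:\ w\text{ fits }f}2^{-k(f)}\le 2(\ell-2)+e.$$
If $\ell=3$, then the sum is at most $e$.
\end{lemma}
\begin{proof}
Let $T_k$ be the number of members $f$ such that $w$ fits $f$ and $k(f)\le k$. Each of them meets at most $k(\ell-2)$ other members at its forks, and at most $e-1$ other members at $c(f)$. Counting the pairs of these members with Lemma \ref{sep}, we get
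$$\binom{T_k}{2}\le T_k\,k(\ell-2)+\frac{T_k(e-1)}{2},$$
and so $T_k\le 2k(\ell-2)+e$. The sum in question equals
$$\sum_{k\ge0}2^{-k-1}T_k\le\sum_{k\ge0}2^{-k-1}\big(2k(\ell-2)+e\big)=2(\ell-2)+e.$$
If $\ell=3$, there are no forks by Lemma \ref{many}, and the sum equals $T_0\le e$.
\end{proof}

The simplest cut already gives a cups-caps theorem.

\begin{theorem}\label{cupcap}
Let $s,t,\ell\ge3$, and let $S$ be a family with no $\ell$ concurrent members, no cup of $s$ members and no cap of $t$ members. Then
$$|S|\le(2\ell-3)\binom{s+t-4}{s-2}.$$
\end{theorem}
\begin{proof}
Take a constant cut to the right of all crossings. Its multiplicity is $1$, and all right words are empty. A left word has at most $s-2$ zeros and at most $t-2$ ones, so it can be extended to a word of content $(s-2,t-2)$. By Lemma \ref{many}, at least $2^{k(f)}$ words of this content fit $f$. Now sum the inequality of Lemma \ref{weight} over all words of this content.
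\end{proof}

By the duality described above, the same bound holds for point sets with distinct abscissas and no $\ell$ collinear points. In \cite[Theorem 2.1]{CFHMSV}, the factor in front of the binomial coefficient is $O(\ell+\min\{s,t\})$. The construction in \cite[Theorem 2.3]{CFHMSV} has at least $\frac{\ell-1}{2}\binom{s+t-4}{s-2}-\frac{\ell-3}{2}\binom{s+t-6}{s-3}$ points, so Theorem \ref{cupcap} is sharp up to an absolute constant factor.

We close this section with the plan of the main argument. The cups-caps bound $\binom{2n-4}{n-2}$ counts the words of length $2n-4$ with one prescribed statistic, the number of zeros. To reach $4^n/n$ we need to prescribe two, namely the contents of the two halves of the word. At a crossing of two lines, chains can be joined to form a cup and a cap. Under a suitable condition on the slopes, they also form one cell open to the left and one open to the right. If none of the four cells has $n$ sides, then the ranks of either line nearly determine those of the other. So a single well-chosen line nearly determines both statistics for a constant fraction of the family. The error is large only for lines with short left and right words, and such lines are fitted by exponentially many words of length $2n-4$.

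\section{Properties of the deficiency function}

From now on, we fix $n,\ell\ge3$ and write
$$m=n-2,\qquad M=\binom{m}{\lfloor m/2\rfloor},\qquad
\lambda=\begin{cases}1&\text{if }\ell=3,\\ 3(\ell-2)&\text{if }\ell\ge4.\end{cases}$$
For a cut of multiplicity at most $\ell-2$, the sum in Lemma \ref{weight} is at most $\lambda$.

Let $f$ be a member of an $n$-free family. Two cups realizing $u^-(f,x)$ and $u^+(f,x)$ join along $f$ into one cup, and the same is true for caps. By Lemma \ref{env},
$$u^-(f,x)+u^+(f,x)\le m,\qquad d^-(f,x)+d^+(f,x)\le m.$$
So the intervals in the next definition are nonempty.

\begin{definition}[Deficiency function $\delta(f,x)$]\label{def}
For a member $f$ of an $n$-free family and $x\in\mathbb R$, let
$$I(f,x)=\big[u^-(f,x),\ m-u^+(f,x)\big],\qquad J(f,x)=\big[d^+(f,x),\ m-d^-(f,x)\big].$$
The \emph{deficiency} of $f$ at $x$ is the sum of the lengths of these intervals:
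$$\delta(f,x)=2m-u^-(f,x)-d^-(f,x)-u^+(f,x)-d^+(f,x).$$
\end{definition}

In the next two lemmas, $A\cup B$ is an $n$-free family with $A\prec B$. \emph{All ranks, intervals and deficiencies of a member of $A$ are computed in the family $A$, and those of a member of $B$ are computed in the family $B$.}

\begin{lemma}[Four cells at a crossing]\label{four}
Let $a\in A$, $b\in B$ and $x=x_{ab}$. Each of the following sums is at most $m-1$:
\begin{itemize}
\item[1.] $u^-(a,x)+u^+(b,x)$;
\item[2.] $u^-(b,x)+d^-(a,x)$;
\item[3.] $d^+(a,x)+d^-(b,x)$;
\item[4.] $d^+(b,x)+u^+(a,x)$.
\end{itemize}
\end{lemma}
\begin{proof}
In each case we take chains realizing the two terms and show that their union is in convex position. One chain lies in $A$ and the other in $B$, so the number of members in the union is the sum plus two. This number is then at most $n-1=m+1$, as required.

In case 1, the cup in $A$ followed by the cup in $B$ is a cup. In case 3, the cap in $B$ followed by the cap in $A$ is a cap. So Lemma \ref{env} applies.

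In case 2, let $P\subseteq B$ be the cup ending with $b$, and let $Q\subseteq A$ be the cap ending with $a$. All their breakpoints are smaller than $x$. For $f\in P$ and $g\in Q$, Lemma \ref{env} gives
$$f(x)\le b(x)=a(x)\le g(x).$$
Since $g\prec f$, it follows that $x_{fg}\ge x$, and so $f<g$ on $(-\infty,x)$. On $[x,\infty)$ we have $b\ge a$. Hence the set of points above all members of $P$ and below all members of $Q$ is
$$\Big\{(t,y):\ t<x,\ \max_{f\in P}f(t)<y<\min_{g\in Q}g(t)\Big\},$$
and it meets the vertical line at every $t<x$. It is therefore connected, and it is a cell of $P\cup Q$. By Lemma \ref{env}, its boundary contains an arc of every member of $P\cup Q$.

Case 4 follows from case 2 by the reflection $x\mapsto-x$, which reverses $\prec$ and so exchanges the roles of $A$ and $B$.
\end{proof}

\begin{lemma}\label{diam}
Let $a\in A$, $b\in B$, $x=x_{ab}$ and $\Delta=\max\{\delta(a,x),\delta(b,x)\}$. Then $\Delta\ge2$, and the set
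$$I(a,x)\cup J(a,x)\cup I(b,x)\cup J(b,x)$$
has diameter at most $2\Delta-1$.
\end{lemma}
\begin{proof}
Put
$$K_1=I(a,x),\quad K_2=I(b,x),\quad K_3=J(a,x),\quad K_4=J(b,x),$$
with indices taken modulo $4$, and let $L_i$ be the length of $K_i$. Then $L_i\le\Delta$ and $L_1+L_2+L_3+L_4\le2\Delta$. The $i$-th inequality of Lemma \ref{four} says precisely that $\min K_i\le\max K_{i+1}-1$, that is,
\begin{equation}\label{cyc}
\max K_i-\max K_{i+1}\le L_i-1.
\end{equation}
Adding all four inequalities gives $L_1+L_2+L_3+L_4\ge4$, so $\Delta\ge2$.

It remains to bound $\max K_i-\min K_j$. For $j=i$, it equals $L_i\le\Delta\le2\Delta-1$. For $i<j\le i+3$, we add \eqref{cyc} over the indices $i,\dots,j-1$ and obtain
$$\max K_i-\min K_j\le L_i+\dots+L_j-(j-i)\le2\Delta-1.$$
This covers all pairs of indices.
\end{proof}

The intervals of a member move as $x$ varies. However, $I$ moves up while $J$ moves down, and this provides a fixed point of reference.

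\begin{lemma}\label{centre}
For every member $h$ of an $n$-free family, there is an integer $\mu(h)$ which belongs to the convex hull of $I(h,x)\cup J(h,x)$ for every $x\in\mathbb R$.
\end{lemma}
\begin{proof}
Let $\mu(h)$ be the largest value of $\min\{u^-(h,x),d^+(h,x)\}$, and suppose that it is attained at $x_0$. By monotonicity, $u^-(h,x)\ge\mu(h)$ for $x\ge x_0$, and $d^+(h,x)\ge\mu(h)$ for $x\le x_0$. So, for every $x$, the number $\mu(h)$ lies between $u^-(h,x)\in I(h,x)$ and $d^+(h,x)\in J(h,x)$.
\end{proof}

\begin{definition}[$\mu$-Central member]
Let $S$ be an $n$-free family with a cut $c$, and let $\mu$ be an integer. For $f\in S$, abbreviate $I(f,c(f))$, $J(f,c(f))$ and $\delta(f,c(f))$ to $I(f)$, $J(f)$ and $\delta(f)$. We call $f$ \emph{$\mu$-central} if $\delta(f)\ge2$ and the set $I(f)\cup J(f)\cup\{\mu\}$ has diameter at most $2\delta(f)-1$.
\end{definition}

We count the central members in the manner of Kraft's inequality for prefix codes.

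\begin{theorem}\label{count}
Let $S$ be an $n$-free family with no $\ell$ concurrent members, let $c$ be a cut of $S$ of multiplicity at most $\ell-2$, and let $\mu$ be an integer. Then $S$ has at most $\frac{115}{4}\lambda M^2$ members that are $\mu$-central.
\end{theorem}
\begin{proof}
We work with words of length $2m$. A left word and a right word of $f$ have total length $2m-\delta(f)$, and we may insert any $\delta(f)$ letters between them. By Lemma \ref{many},
\begin{equation}\label{fit}
\text{at least $2^{\delta(f)+k(f)}$ words of length $2m$ fit $f$.}
\end{equation}

For such a word $w$, let $X(w)$ be the number of zeros among its first $m$ letters, and let $Y(w)$ be the number of ones among its last $m$ letters. We claim that both numbers belong to the convex hull of $I(f)\cup J(f)$. Indeed, $w$ has a prefix of content $(i,j)=r^-(f,c(f))$. If $i+j\le m$, this prefix is contained in the first half of $w$, and so $i\le X(w)\le m-j$. Otherwise it contains the first half, and so $m-j\le X(w)\le i$. In both cases, $X(w)$ lies between $i\in I(f)$ and $m-j\in J(f)$. In the same way, if $(i',j')=r^+(f,c(f))$, then $Y(w)$ lies between $j'\in J(f)$ and $m-i'\in I(f)$. This proves the claim.

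For an integer $s\ge2$, let $W_s$ be the set of words $w$ of length $2m$ for which $\{X(w),Y(w),\mu\}$ has diameter at most $2s-1$. The number of pairs of integers $(X,Y)$ for which $\{X,Y,\mu\}$ has diameter at most $D$ is $(2D+1)^2-D(D+1)=3D^2+3D+1$. Each pair comes from at most $M^2$ words. Taking $D=2s-1$, we get
$$|W_s|\le(12s^2-6s+1)M^2.$$

Let $Z$ be the set of $\mu$-central members. By the claim, if $f\in Z$ and $\delta(f)\le s$, then every word of length $2m$ that fits $f$ belongs to $W_s$. So \eqref{fit} and Lemma \ref{weight} give
$$\sum_{f\in Z:\ \delta(f)\le s}2^{\delta(f)}\le\sum_{w\in W_s}\ \sum_{f\in S:\ w\text{ fits }f}2^{-k(f)}\le\lambda(12s^2-6s+1)M^2.$$
Multiply this by $2^{-s-1}$ and sum over $s\ge2$. Every $f\in Z$ has $\delta(f)\ge2$, so it contributes exactly $1$ to the left-hand side. Therefore
$$|Z|\le\lambda M^2\sum_{s\ge2}\frac{12s^2-6s+1}{2^{s+1}}
=\frac{\lambda M^2}{2}\Big(12\cdot\frac{11}{2}-6\cdot\frac32+\frac12\Big)=\frac{115}{4}\lambda M^2,$$
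as claimed.
\end{proof}

\section{Back to lines in convex position}

It remains to find a cut and an integer $\mu$ for which many members are $\mu$-central. Both are supplied by a single member of the family.

\begin{theorem}\label{upper}
An $n$-free family of pseudolines with no $\ell$ concurrent members has at most $115\lambda M^2+1$ members.
\end{theorem}
\begin{proof}
Let $F$ be such a family and let $N=\lfloor|F|/2\rfloor$. We may assume that $N\ge1$. Let $A$ consist of the first $N$ members of $F$ in the order $\prec$, and let $B$ consist of the last $N$. As in Lemma \ref{four}, everything attached to a member is computed in the part that contains it.

Each of the $N^2$ pairs $(a,b)\in A\times B$ satisfies at least one of the inequalities
$$\delta(a,x_{ab})\ge\delta(b,x_{ab}),\qquad\delta(b,x_{ab})\ge\delta(a,x_{ab}),$$
so one of them holds for at least $N^2/2$ pairs. By averaging, we can choose $S\in\{A,B\}$ and a member $h$ of the other part such that the set
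$$Z=\{f\in S:\ \delta(f,x_{fh})\ge\delta(h,x_{fh})\}$$
has at least $N/2$ elements.

By Lemma \ref{cut}, $c(f)=x_{fh}$ is a cut of $S$ of multiplicity at most $\ell-2$. Let $\mu=\mu(h)$ be given by Lemma \ref{centre}, applied to the part containing $h$. Take $f\in Z$ and apply Lemma \ref{diam} to the crossing of $f$ and $h$. Here $\Delta=\delta(f,c(f))=\delta(f)$. Hence $\delta(f)\ge2$, and the convex hull of
$$I(f)\cup J(f)\cup I(h,x_{fh})\cup J(h,x_{fh})$$
has length at most $2\delta(f)-1$. This convex hull contains $\mu$, so $f$ is $\mu$-central.

Theorem \ref{count} now gives $N/2\le|Z|\le\frac{115}{4}\lambda M^2$. Thus $|F|\le2N+1\le115\lambda M^2+1$.
\end{proof}

The assumption that $F$ is $n$-free was applied only to cups, caps and the cells of Lemma \ref{four}. So it is enough to forbid unbounded $n$-sided cells.

The lower bound in Theorem \ref{main2} is due to Furukawa \cite{F}. For completeness, we give a short deduction of it from \eqref{eqBRT}, with a smaller constant.

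\begin{lemma}\label{pencil}
For $n\ge4$ and $\ell\ge3$, we have $ES_L(\ell,n+2)>(\ell-1)(ES_L(n)-1)$.
\end{lemma}
\begin{proof}
Take an $n$-free family $G$ of $ES_L(n)-1$ lines with no three concurrent. Translate it so that all crossings lie in the half-plane $x>0$. Replace each $g\in G$ by the \emph{pencil} of the lines $y=g(x)+t\varepsilon x$, where $t=1,\dots,\ell-1$. If $\varepsilon>0$ is small enough, the following statements hold.
\begin{itemize}
\item[1.] Any two lines from different pencils cross in the half-plane $x>0$.
\item[2.] Lines chosen from distinct pencils form an arrangement of the same combinatorial type as the corresponding lines of $G$.
\item[3.] The closed region between two lines of one pencil contains no crossing of two lines that are both outside this pencil.
\end{itemize}
Two lines of one pencil meet on the $y$-axis, so by 1 and 2 no $\ell$ of the new lines are concurrent. Let $C$ be a cell of a subfamily $H$ of the new lines. We show that $C$ has at most $n+1$ sides.

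\medskip
\noindent\textbf{Case a:} \emph{$C$ lies between two lines of $H$ from the same pencil.}
This pencil supplies at most two sides of $C$. By 3, no two of the other sides are adjacent. So $C$ has at most $5\le n+1$ sides.

\medskip
\noindent\textbf{Case b:} \emph{For each pencil, $C$ lies above all its lines in $H$, or below all of them.}
Then each pencil supplies at most one side that meets the half-plane $x>0$. By 2, there are at most $n-1$ such sides. No crossing has a negative abscissa, so all the remaining sides are unbounded, and there are at most two of them.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
By Theorem \ref{upper},
$$ES_L(\ell,n)\le115\lambda\binom{n-2}{\lfloor n/2\rfloor-1}^2+2.$$
Since $\lambda=1$ for $\ell=3$ and $\lambda\le3(\ell-2)$ in general, both stated inequalities follow. The square of the binomial coefficient is $\Theta(4^n/n)$.

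The lower bound $ES_L(n)=\Omega(4^n/n)$ is contained in \eqref{eqBRT}. Together with Lemma \ref{pencil}, it gives $ES_L(\ell,n)=\Omega(\ell\,4^n/n)$ for $n\ge8$. For $3\le n\le7$, it is enough to note that $ES_L(\ell,n)\ge\ell$, as shown by $\ell-1$ concurrent lines.
\end{proof}

We have not tried to optimize the constant $115$, and the exact leading constant of $ES_L(n)$ remains undetermined. The present bounds confine it as follows.

\begin{corollary}
We have
$$\frac{1}{64\pi}\le\liminf_{n\to\infty}\frac{ES_L(n)}{4^n/n}\le\limsup_{n\to\infty}\frac{ES_L(n)}{4^n/n}\le\frac{115}{8\pi}.$$
\end{corollary}
\begin{proof}
By Stirling's formula, $\binom{k}{j}^2=(1+o(1))\frac{2\cdot4^k}{\pi k}$ when $k\to\infty$ and $j-k/2$ stays bounded. Apply this with $k=n-4$ in \eqref{eqBRT}, and with $k=n-2$ in Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
J. Baek and M. Balko,
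\emph{The Erd\H{o}s-Szekeres conjecture revisited},
41st International Symposium on Computational Geometry, LIPIcs \textbf{332} (2025), Article 13.

\bibitem{BRT}
I. B\'ar\'any, E. Rold\'an-Pensado, and G. T\'oth,
\emph{Erd\H{o}s-Szekeres theorem for lines},
Discrete and Computational Geometry \textbf{54} (2015), 669-685; arXiv:1307.5666.

\bibitem{CFHMSV}
D. Conlon, J. Fox, X. He, D. Mubayi, A. Suk, and J. Verstra\"ete,
\emph{Big line or big convex polygon},
arXiv:2405.03455 (2024).

\bibitem{ES35}
P. Erd\H{o}s and G. Szekeres,
\emph{A combinatorial problem in geometry},
Compositio Mathematica \textbf{2} (1935), 463-470.

\bibitem{ES61}
P. Erd\H{o}s and G. Szekeres,
\emph{On some extremum problems in elementary geometry},
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{3/4} (1960-61), 53-62.

\bibitem{F}
K. Furukawa,
\emph{Happy ending or many concurrent lines},
arXiv:2409.03122 (2024).

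\bibitem{HM}
H. Harborth and M. M\"oller,
\emph{The Esther Klein problem in the projective plane},
J. Combin. Math. Combin. Comput. \textbf{15} (1994), 171-179.

\bibitem{HSS}
Y. Hu, G. Shao, and G. Shen,
\emph{A new upper bound for the Erd\H{o}s-Szekeres conjecture},
arXiv:2611.29344 (2026).

\bibitem{MV}
H. N. Mojarrad and G. Vlachos,
\emph{An improved upper bound for the Erd\H{o}s-Szekeres conjecture},
arXiv:1510.06255 (2015).

\bibitem{MS}
G. Moshkovitz and A. Shapira,
\emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s-Szekeres theorem},
Advances in Mathematics \textbf{262} (2014), 1107-1129.

\bibitem{NY}
S. Norin and Y. Yuditsky,
\emph{Erd\H{o}s-Szekeres without induction},
arXiv:1509.03332 (2015).

\bibitem{S}
A. Suk,
\emph{On the Erd\H{o}s-Szekeres convex polygon problem},
Journal of the American Mathematical Society \textbf{30} (2017), 1047-1053.

\bibitem{TV}
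G. T\'oth and P. Valtr,
\emph{Note on the Erd\H{o}s-Szekeres theorem},
Discrete and Computational Geometry \textbf{19} (1998), 457-459.

\end{thebibliography}
\end{document}
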